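\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vd}{\mathbb{D}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{b}}_{c}}
\newcommand{\Xs}{X_\Sigma}
\newcommand{\Ks}{\kappa_\Sigma}
\newcommand{\Ls}{\overline{\Lambda_\Sigma}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\RcHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\RG}{\mathrm{R}\Gamma}
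\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[A short proof of NCCC]{A short proof of the nonequivariant coherent-constructible correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuwagaki's theorem that the nonequivariant coherent-constructible correspondence holds for toric surfaces. It applies unchanged to smooth complete toric varieties of any dimension. We write a skyscraper sheaf as a \v{C}ech complex of open cones and move the walls of the cones to integer levels, which produces the image of a line bundle. One explicit Morse function shows that sheaves with the prescribed microsupport do not detect the move.
\end{abstract}

\maketitle

\section{Introduction}

The nonequivariant coherent-constructible correspondence (NCCC) describes coherent sheaves on a toric variety by means of constructible sheaves on a real torus. The idea goes back to Bondal \cite{Bo}. Its microlocal form, which we now recall, is due to Fang--Liu--Treumann--Zaslow \cite{FLTZ1,FLTZ2} and Treumann \cite{Tr}.

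Fix dual lattices $M$ and $N$ of rank $n\geq 1$, and a smooth complete fan $\Sigma$ in $N_\R$ with complex toric variety $\Xs$. Let $p\colon M_\R\to T:=M_\R/M$ be the projection. The set
\[
\Lambda_\Sigma:=\bigcup_{\sigma\in\Sigma}(\sigma^\perp+M)\times(-\sigma)\ \subset\ M_\R\times N_\R=T^*M_\R
\]
descends to a subset $\Ls$ of $T^*T$. Denote by $\Dc(T,\Ls)$ the triangulated category of bounded $\R$-constructible complexes on $T$ with microsupport in $\Ls$. The works just cited provide a fully faithful functor
\[
\Ks\colon \Db(\coh\Xs)\hookrightarrow \Dc(T,\Ls).
\]

\begin{conjecture}[\cite{FLTZ2,Tr}]\label{conj}
$\Ks$ is an equivalence.
\end{conjecture}

After the special cases in \cite{Tr,SS}, Kuwagaki settled the conjecture for surfaces \cite[Theorem 1.2]{Ku1} and then in general \cite{Ku2}. Our aim is a short proof of the surface theorem. The dimension plays no role in it, so we prove the following.

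\begin{theorem}\label{main}
Conjecture \ref{conj} is true for every smooth complete fan, and in particular for every such fan of dimension $2$.
\end{theorem}

This is a formal consequence of a rounding formula. Let $e_1,\dots,e_r$ be the primitive generators of the rays of $\Sigma$, and $D_1,\dots,D_r$ the corresponding divisors. For $x\in M_\R$ put
\[
L_x:=\OX_{\Xs}\Bigl(-\sum_{i=1}^r\fl{\pair{x,e_i}}D_i\Bigr).
\]

\begin{theorem}\label{rounding}
For all $x\in M_\R$ and $F\in\Dc(T,\Ls)$,
\[
\RHom(\Ks(L_x),F)\simeq\RHom(\C_{p(x)},F),
\]
where $\C_{p(x)}$ is the skyscraper sheaf at $p(x)$.
\end{theorem}

The proof in \cite{Ku1} follows both categories through point blow-ups by a series of polyhedral deformations, and then uses the classification of toric surfaces. Among the later proofs, \cite{Ku2} glues $\infty$-categories attached to affine charts, and Vaintrob \cite{Va} deduces the result from the equivariant correspondence. Shende \cite{Sh} passes through the Cox construction, using $1$-affineness and the invariance of sheaf categories under deformations of Weinstein pairs.

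The closest proof to ours is that of Zhou \cite{Zh} for smooth projective fans, with further details supplied by Bai--Hu \cite{BH}. Following a suggestion of Treumann, Zhou shows that line bundles obtained by rounding corepresent the stalk functors. He does so by deforming a small convex open set through a non-characteristic family of twisted polytope sheaves. Our strategy is taken from there, and Theorem \ref{rounding} is the costalk version of his formula. The reduction to the vanishing of an orthogonal complement already appears in \cite[\S3]{Tr}, and working one cone at a time is also a feature of \cite{Ku2,BH}. The duals of the $L_x$ are the line bundles of Thomsen \cite{Th} and Bondal \cite{Bo}.

Our contribution is the proof of Theorem \ref{rounding}. A skyscraper sheaf is itself a twisted polytope sheaf, so a single morphism of \v{C}ech complexes can replace the family. We check this morphism term by term with one explicit Morse function (Lemma \ref{key}). No ample divisor, convolution, blow-up or gluing of categories is needed. Apart from the embedding $\Ks$, we use only general sheaf theory from \cite{KS} and the representability theorem for smooth proper varieties.

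The blow-up formula of \cite{Ku1} now becomes a consequence of the correspondence.

\begin{corollary}\label{blowup}
Let $n\geq2$, let $e_1,\dots,e_n$ span a cone of $\Sigma$, and let $\hat\Sigma$ be the star subdivision of $\Sigma$ at $e_E:=e_1+\dots+e_n$. Put
\[
Y_k:=\{y\in M_\R\mid -k<\pair{y,e_E}\leq 1-k,\ \ \pair{y,e_j}\leq0\text{ for }1\leq j\leq n\}.
\]
Then there is a semi-orthogonal decomposition
\[
\Dc(T,\overline{\Lambda_{\hat\Sigma}})=\bigl\langle p_!\C_{Y_{n-1}},\dots,p_!\C_{Y_1},\Dc(T,\Ls)\bigr\rangle .
\]
\end{corollary}

Up to shift, $\C_{Y_k}$ is Verdier dual to $\C_{Z_k\setminus Z_{k-1}}$, where $Z_k$ is the simplex used in \cite{Ku1} and $Z_0=\varnothing$. So our $n-1$ sheaves generate the same subcategory as those listed in \cite[Theorem 1.3]{Ku1}, and for $n=2$ the two statements coincide.

Section 2 collects the sheaf theory we need, and Section 3 describes $\Ks$. Theorem \ref{rounding} is proved in Section 4. Theorem \ref{main} and Corollary \ref{blowup} are deduced in Section 5.

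\section{Background from microlocal sheaf theory}

For a manifold $Y$, let $\Db(Y)$ be the bounded derived category of sheaves of $\C$-vector spaces on $Y$. For a locally closed $A\subset Y$, let $\C_A$ be the constant sheaf on $A$ extended by zero. If $V$ is open, then $\RHom(\C_V,F)=\RG(V,F)$. An inclusion $V\subset V'$ of open sets gives a morphism $\C_V\to\C_{V'}$, which induces restriction of sections.

We write $\ms(F)\subset T^*Y$ for the microsupport \cite[Definition 5.1.2]{KS}. The signs are such that a closed half-space $W=\{y\in M_\R\mid\pair{y,e}\leq a\}$ has
\begin{equation}\label{half}
\ms(\C_W)=(W\times\{0\})\cup(\partial W\times\R_{\leq0}\,e).
\end{equation}

\begin{theorem}[{\cite[Proposition 5.4.14, Corollary 5.4.19]{KS}}]\label{KS}
Let $F,G\in\Db(Y)$.
\begin{enumerate}
\item If $\ms(F)\cap\ms(G)$ lies in the zero section, then $\ms(\RcHom(G,F))$ lies in the fibrewise difference $\ms(F)-\ms(G)$.
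\item If $f\colon Y\to[0,\infty)$ is smooth and proper, and $(y,df(y))\notin\ms(G)$ for all $y\in Y$, then $\RG(Y,G)\simeq0$.
\end{enumerate}
\end{theorem}

Part (2) is a case of the microlocal Morse lemma. That lemma identifies $\RG(\{f<b\},G)$ with $\RG(\{f<0\},G)=0$ for every $b>0$, and one lets $b\to\infty$ by the Mittag-Leffler argument \cite[Proposition 2.7.1]{KS}. We combine the two parts as follows.

\begin{lemma}\label{morse}
Let $U\subset M_\R$ be open, $F\in\Db(U)$, and $W=\{y\in U\mid\pair{y,e}\leq a\}$ with $e\in N_\R\setminus\{0\}$ and $a\in\R$. Let $f\colon U\to[0,\infty)$ be smooth and proper. Suppose that
\[
(y,-e)\notin\ms(F)\quad\text{and}\quad(y,df(y)-te)\notin\ms(F)
\]
for all $y\in W$ and $t\geq0$. Then the restriction $\RG(U,F)\to\RG(U\setminus W,F)$ is an isomorphism.
\end{lemma}

\begin{proof}
The fibre of the restriction is $\RG(U,G)$, where $G=\RcHom(\C_W,F)$. By \eqref{half} and the first condition, Theorem \ref{KS} (1) applies and gives
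\[
\ms(G)\subset\{(y,\xi+te)\mid y\in W,\ (y,\xi)\in\ms(F),\ t\geq0\}.
\]
By the second condition, this set misses the graph of $df$. Hence $\RG(U,G)\simeq0$ by Theorem \ref{KS} (2).
\end{proof}

We also need two general facts about constructible sheaves.

\begin{proposition}[{\cite[\S3.4, \S8.4]{KS}}]\label{constr}
Let $F$ and $G$ be bounded $\R$-constructible complexes on a compact real analytic manifold.
\begin{enumerate}
\item The space $\bigoplus_k\Hom(G,F[k])$ is finite-dimensional.
\item If $\RHom(\C_y,F)\simeq0$ for every point $y$, then $F\simeq0$.
\end{enumerate}
\end{proposition}

Part (2) holds because $F\simeq\Vd\Vd F$, where $\Vd$ is Verdier duality, so that $\RHom(\C_y,F)$ is dual to the stalk $(\Vd F)_y$.

\section{A review of the NCCC functor}

For $\sigma\in\Sigma$, let $\OX_\sigma$ be the direct image on $\Xs$ of the structure sheaf of the affine chart $X_\sigma$. On the torus, put
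\[
\Theta_\sigma:=p_!\C_{\Int(\sigma^\vee)}.
\]
Once $M_\R$ is oriented, $\Theta_\sigma[n]\simeq p_!\Vd(\C_{\sigma^\vee})$ is the theta sheaf of \cite{Tr,Ku1}. Since $p$ is a covering, $p_!$ is exact and left adjoint to $p^{-1}$, and it identifies the $M$-translates of a sheaf.

Let $\tau$ be a face of $\sigma$ and $m\in\tau^\vee\cap M$. Multiplication by the character $\chi^m$ gives $\theta'_m\colon\OX_\sigma\to\OX_\tau$. The inclusion $m+\Int(\sigma^\vee)\subset\Int(\tau^\vee)$ gives $\theta_m\colon\Theta_\sigma\to\Theta_\tau$. The functor in Conjecture \ref{conj} is defined by matching these data.

\begin{theorem}[{\cite[\S2]{Tr}, after \cite{Bo,FLTZ1}}]\label{kappa}
The functor $\Ks\colon\Db(\coh\Xs)\to\Dc(T,\Ls)$ is triangulated and fully faithful. Suppose that $\mathcal E\in\Db(\coh\Xs)$ is represented by a bounded complex of finite sums of sheaves $\OX_\sigma$, with differentials whose entries are linear combinations of the $\theta'_m$. Then $\Ks(\mathcal E)$ is obtained from this complex by substituting $\Theta_\sigma$ for $\OX_\sigma$ and $\theta_m$ for $\theta'_m$, and shifting by $[n]$.
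\end{theorem}

On the coherent side we use one general result.

\begin{theorem}[{Bondal--Van den Bergh \cite[Corollary 3.1.5]{BV}}]\label{saturated}
Let $X$ be a smooth proper variety over $\C$. Let $H$ be a $\C$-linear contravariant cohomological functor from $\Db(\coh X)$ to vector spaces, with $\sum_k\dim H(\mathcal E[k])<\infty$ for all $\mathcal E$. Then $H$ is representable.
\end{theorem}

\section{NCCC and the rounding formula}

For $\sigma\in\Sigma$ and $c=(c_1,\dots,c_r)\in\R^r$, consider the translated open cone
\[
V(\sigma,c):=\{y\in M_\R\mid\pair{y,e_i}>c_i\text{ whenever }e_i\in\sigma\}.
\]
Let $\sigma_1,\dots,\sigma_s$ be the maximal cones of $\Sigma$, and put $\sigma_I:=\bigcap_{j\in I}\sigma_j$ for nonempty $I\subset\{1,\dots,s\}$. The inclusions $V(\sigma_I,c)\subset V(\sigma_J,c)$ for $I\subset J$, taken with the \v{C}ech signs, define a bounded complex of sheaves
\[
P(c):=\Bigl(\bigoplus_{|I|=1}\C_{V(\sigma_I,c)}\to\bigoplus_{|I|=2}\C_{V(\sigma_I,c)}\to\cdots\Bigr),
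\]
whose first term we place in degree $-n$. This is the twisted polytope sheaf of \cite{FLTZ1,Zh}. The next lemma is known from those papers, and we include its proof.

\begin{lemma}\label{cech}
\begin{enumerate}
\item If $c\in\Z^r$, then $p_!P(c)\simeq\Ks\bigl(\OX_{\Xs}(-\sum_i c_iD_i)\bigr)$.
\item If $x\in M_\R$ and $c_i=\pair{x,e_i}$ for all $i$, then $P(c)\simeq\C_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\Sigma$ is smooth, for each $\sigma$ we can choose $m_\sigma\in M$ with $\pair{m_\sigma,e_i}=c_i$ whenever $e_i\in\sigma$. Then $\chi^{m_\sigma}$ generates the line bundle on $X_\sigma$, and $V(\sigma,c)=m_\sigma+\Int(\sigma^\vee)$. In these trivializations, the \v{C}ech resolution of the line bundle for the cover $\{X_{\sigma_j}\}$ has summands $\OX_{\sigma_I}$, and its differentials have entries $\pm\theta'_{m_{\sigma_I}-m_{\sigma_J}}$. The substitution of Theorem \ref{kappa} turns it into $p_!P(c)$.

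(2) Translating, we may assume $x=0$. Fix a Euclidean unit sphere $S\subset N_\R$, and for $y\in M_\R$ put $S_y:=\{\xi\in S\mid\pair{y,\xi}\leq0\}$. Then $y\in V(\sigma_I,0)$ if and only if $\sigma_I\cap S_y=\varnothing$. Thus the stalk $P(0)_y[-n]$ is the relative cochain complex of $(\Delta,K)$, where $\Delta$ is the full simplex on $\{1,\dots,s\}$ and $K$ is the nerve of the family $\{\sigma_j\cap S_y\}$.

This finite family of spherical polytopes covers $S_y$, because $\Sigma$ is complete. Its nonempty intersections are contractible, because each is cut out on $S$ by a strongly convex cone. So $K$ has the cohomology of $S_y$, and
\[
H^k(P(0)_y)\simeq H^{k+n}(\Delta,K;\C)\simeq\widetilde H^{k+n-1}(S_y;\C).
\]
For $y\neq0$, the set $S_y$ is a closed hemisphere and these groups vanish. For $y=0$ it is the whole sphere, and we get $\C$ in degree $k=0$ only.
\end{proof}

We come to the main step. Write $\fl c:=(\fl{c_1},\dots,\fl{c_r})$.

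\begin{lemma}\label{key}
Let $F\in\Db(M_\R)$ satisfy $\ms(F)\subset\Lambda_\Sigma$. For all $\sigma\in\Sigma$ and $c\in\R^r$, the restriction
\[
\RG(V(\sigma,\fl c),F)\to\RG(V(\sigma,c),F)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
We round one coordinate at a time. It therefore suffices to fix $i$ with $e_i\in\sigma$ and to prove the claim with $\fl c$ replaced by $b$, where $b_i=\fl{c_i}$ and $b_j=c_j$ for $j\neq i$. Put
\[
U:=V(\sigma,b),\qquad W:=\{y\in U\mid\pair{y,e_i}\leq c_i\},\qquad\ell_j(y):=\pair{y,e_j}-b_j.
\]
Then $U\setminus W=V(\sigma,c)$, and $0<\ell_i<1$ on $W$. We check the conditions of Lemma \ref{morse} with $e=e_i$.

Let $\psi\colon N_\R\to\R$ be the function that is linear on each cone of $\Sigma$, with $\psi(e_i)=1$ and $\psi(e_j)=0$ for $j\neq i$. We claim that
\begin{equation}\label{avoid}
y\in W,\quad\psi(\eta)>0\quad\Longrightarrow\quad(y,-\eta)\notin\Lambda_\Sigma .
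\end{equation}
Otherwise $y\in\tau^\perp+M$ and $\eta\in\tau$ for some $\tau\in\Sigma$. Since $\psi(\eta)>0$, the cone $\tau$ contains $e_i$. Then $\pair{y,e_i}$ is an integer, contradicting $0<\ell_i(y)<1$. This proves \eqref{avoid}, and the case $\eta=e_i$ gives the first condition.

The function $\psi$ is continuous on $N_\R$ and has finitely many linear pieces, so it is Lipschitz. Choose a Euclidean norm on $N_\R$ for which it is $1$-Lipschitz, and give $M_\R$ the dual norm. Then $h(y):=\sqrt{1+|y|^2}$ satisfies $|dh|<1$. Define
\[
f:=h+\sum_{e_j\in\sigma}\frac1{\ell_j}\colon\ U\to[0,\infty).
\]
This function is proper: for $R>0$, the set $\{f\leq R\}$ is closed in the compact subset of $U$ given by $|y|\leq R$ and $\ell_j(y)\geq1/R$ for $e_j\in\sigma$. For $y\in W$ and $t\geq0$ we have
\[
te_i-df(y)=v-dh(y),\qquad\text{where}\quad v:=te_i+\sum_{e_j\in\sigma}\frac{e_j}{\ell_j(y)^2}\in\sigma .
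\]
Since $\psi$ is $1$-Lipschitz and linear on $\sigma$,
\[
\psi\bigl(te_i-df(y)\bigr)\geq\psi(v)-|dh(y)|>t+\frac1{\ell_i(y)^2}-1>0 .
\]
Now \eqref{avoid} gives the second condition, and Lemma \ref{morse} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rounding}]
Put $c_i:=\pair{x,e_i}$. The inclusions $V(\sigma_I,c)\subset V(\sigma_I,\fl c)$ define a morphism of complexes $P(c)\to P(\fl c)$. Since $\ms(p^{-1}F)\subset\Lambda_\Sigma$, Lemma \ref{key} says that $\RHom(-,p^{-1}F)$ sends each term of this morphism to an isomorphism. The complexes are bounded, so
\[
\RHom(P(\fl c),p^{-1}F)\xrightarrow{\ \sim\ }\RHom(P(c),p^{-1}F).
\]
By adjunction and Lemma \ref{cech}, the left side is $\RHom(\Ks(L_x),F)$ and the right side is $\RHom(\C_{p(x)},F)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in\Dc(T,\Ls)$. By Proposition \ref{constr} (1) and Theorem \ref{saturated}, the functor $\Hom(\Ks(-),F)$ is represented by some $\mathcal G\in\Db(\coh\Xs)$. Let $u\colon\Ks(\mathcal G)\to F$ correspond to the identity of $\mathcal G$. Since $\Ks$ is fully faithful, composition with $u$ is a bijection
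\[
\Hom(\Ks(\mathcal E),\Ks(\mathcal G))\to\Hom(\Ks(\mathcal E),F)
\]
for every $\mathcal E\in\Db(\coh\Xs)$. So the cone $C$ of $u$, which lies in $\Dc(T,\Ls)$, satisfies $\RHom(\Ks(L_x),C)\simeq0$ for all $x\in M_\R$. Theorem \ref{rounding} and Proposition \ref{constr} (2) give $C\simeq0$. Hence $F\simeq\Ks(\mathcal G)$, and $\Ks$ is essentially surjective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{blowup}]
Let $\pi\colon X_{\hat\Sigma}\to\Xs$ be the blow-up and $E$ its exceptional divisor. Orlov's decomposition \cite{Or} reads
\[
\Db(\coh X_{\hat\Sigma})=\bigl\langle\OX_E((n-1)E),\dots,\OX_E(E),\pi^*\Db(\coh\Xs)\bigr\rangle,
\]
and $\kappa_{\hat\Sigma}\circ\pi^*\simeq\Ks$ by \cite[\S2.2]{Tr}. In view of Theorem \ref{main} for $\Sigma$ and $\hat\Sigma$, it remains to show that $\kappa_{\hat\Sigma}(\OX_E(kE))\simeq p_!\C_{Y_k}[1]$ for $k\geq1$.

Let $P_k$ be the complex $P(c)$ for $\hat\Sigma$, where $c$ equals $-k$ at $e_E$ and $0$ at the other rays. The argument for Lemma \ref{cech} (1), applied to the cone of $\OX((k-1)E)\to\OX(kE)$, gives $\kappa_{\hat\Sigma}(\OX_E(kE))\simeq p_!Q$ with $Q:=P_k/P_{k-1}$.

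Number the maximal cones containing $e_E$ as $\sigma_1,\dots,\sigma_n$, with $e_j\notin\sigma_j$. The stalks of $Q$ vanish outside the slab $B:=\{-k<\pair{y,e_E}\leq1-k\}$. For $y\in B$, the set $J:=\{j\leq n\mid\pair{y,e_j}\leq0\}$ is nonempty, and $Q_y$ has one basis vector for each $I$ with $J\subset I\subset\{1,\dots,n\}$. This complex is acyclic unless $J=\{1,\dots,n\}$, that is, unless $y\in Y_k$. In that case it is $\C$ in degree $-1$. The last term of $Q$ is $\C_B$, and $Y_k$ is closed in $B$, so the restriction $\C_B\to\C_{Y_k}$ gives a quasi-isomorphism $Q\to\C_{Y_k}[1]$.
\end{proof}

\end{document}
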